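\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\GC}{\mathsf{GC}^0}
\newcommand{\GTC}{\mathsf{GTC}^0}
\newcommand{\Gk}{\mathsf{G}}
\newcommand{\Tk}{\mathsf{T}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\PAR}{\mathsf{PAR}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title{Correlation Bounds for Biased Threshold Circuits Beyond $n^{1/d}$}
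\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar (CCC 2023) proved exponential lower bounds for parity against depth-$d$ circuits of unbounded fan-in gates that count up to $k=O(n^{1/d})$. That range is optimal for arbitrary gates which are constant outside a Hamming ball of radius $k$. He asked whether one can do better for threshold gates, that is, for the classes $\AC(k)$ and $\TC(k)$ which interpolate between $\AC$ and $\TC$.

We prove a switching lemma in which a layer of such threshold gates costs a factor $k^{2/3}$ instead of $k$, up to logarithmic factors. The exponent $2/3$ is optimal. The lemma has the following consequences.
\begin{itemize}
\item For $k\le n^{3/(2d-1)-\delta}$, depth-$d$ $\TC(k)$ circuits need size $2^{\Omega(n^{\delta/20})}$ to approximate parity. Polynomial size suffices for $k=\widetilde O(n^{3/(2d-2)})$.
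\item For $k\le n^{3/(2d+1)-\delta}$, such circuits of size $2^{\Omega(n^{\delta/15})}$ have correlation $2^{-\Omega(n^{\delta/15})}$ with parity.
\item Size-$m$ circuits that mix Kumar's gates of radius $\ell$ with threshold gates of radius $\ell^{3/2}$ have average sensitivity $\ell^d\cdot O(\log m)^{10d}$.
\item The least depth at which majority has polynomial-size $\AC(n^\eps)$ circuits is $\frac{3}{2\eps}+O(1)$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Exponential lower bounds for constant-depth circuits over $\AND$, $\OR$ and negation have been known since the 1980s \cite{Has86}. Once threshold gates are admitted, the known bounds for parity at depth $d$ drop to $n^{1+c^{-d}}$ wires \cite{IPS97,CSS18,ZL26}. Kumar \cite{Kum23} proposed to move from the first model to the second by limiting how far a gate can count, while leaving its fan-in unbounded.

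\begin{defn}[Gates and circuits]
A gate is in $\Gk(k)$ if, after negating some of its inputs, it is constant on all strings with at least $k$ ones. Let $\Tk(k)$ be the set of linear threshold functions (LTFs) in $\Gk(k)$, with arbitrary real weights. We write $\GC_d(k)$ and $\TC_d(k)$ for depth-$d$ circuits over $\Gk(k)$ and $\Tk(k)$, and $\GTC_d(\ell,k)$ for depth-$d$ circuits over $\Gk(\ell)\cup\Tk(k)$.
\end{defn}

The basic member of $\Tk(k)$ is the $k$-$\OR$, which tests whether at least $k$ inputs are $1$. Circuits of $k'$-$\OR$ gates with $k'\le k$ and negations form the class $\AC_d(k)$. The set $\Tk(k)$ also contains every LTF of fan-in at most $k$, as well as the $k$-balanced LTFs of \cite{Kum23}.

Using a multi-switching lemma for $\Gk(k)$ gates, Kumar showed that a size-$m$ circuit in $\GC_d(k)$ satisfies
\begin{equation}\label{eq:kumar}
\left|\E_x (-1)^{C(x)+\PAR(x)}\right|\le 2^{-\Omega_d\left(n/(k+\log m)^{d-1}\right)+k}.
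\end{equation}
This is nontrivial only for $k=O(n^{1/d})$. For $\GC_d(k)$ nothing more is true, because a tree of parity gates of fan-in $n^{1/d}$ computes parity. That example does not use threshold gates, and Kumar asked whether stronger bounds hold for $\AC(k)$ and $\TC(k)$.

Treating the output threshold gate separately moves the limit only to $k=O(n^{1/(d-1)})$. Grewal and Kumar \cite{GK24} extended the theory to circuits with modular gates and to multi-output circuits, but their bounds apply to all of $\Gk(k)$ and face the same example. To our knowledge, no superpolynomial lower bound for parity against $\AC_d(n^{c/d})$ was known for any constant $c>1$ and large $d$. We prove one for every $c\le 3/2$, and show that there is none for $c>3/2$.

\subsection{Our Results}

Everything follows from a new switching lemma, Theorem~\ref{thm:switch}. Informally, a random restriction that keeps a $1/\ell$ fraction of the variables (up to logarithmic factors) removes a layer of $\Gk(\ell)$ gates, as in \cite{Kum23}. It also removes a layer of $\Tk(\ell^{3/2})$ gates. Iterating the lemma gives our main theorem.

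\begin{thm}[Main theorem]\label{thm:main}
There is an absolute constant $c_0$ with the following property. Let $d\ge2$, let $C\in\GTC_d(\ell,k)$ have $n$ inputs and size $m$, and put $\kappa=\ell+k^{2/3}$.
\begin{enumerate}[(i)]
\item The average sensitivity of $C$ is at most $\kappa^d(c_0\log m)^{10d}$.
\item Let $0<\eps\le1/2$ and $t=\kappa^{d+1/2}(c_0\log(m/\eps))^{10d}$. The Fourier weight of $C$ on degrees at least $t$ is at most $\eps^2$. In particular, if $n\ge t$ then
\[ \left|\E_x(-1)^{C(x)+\PAR(x)}\right|\le\eps. \]
\item If the output gate is an LTF and $C$ agrees with parity on a $2/3$ fraction of inputs, then $n\le\kappa^{d-1/2}(c_0\log m)^{10d}$. Here the output LTF need not be in $\Tk(k)$.
\end{enumerate}
\end{thm}

For threshold circuits this enlarges the range of $k$ in \eqref{eq:kumar} by a polynomial factor.

\begin{cor}[Bounds against parity]\label{cor:parity}
There is an absolute constant $c>0$ such that the following holds for $d\ge2$, $\delta>0$ and $C\in\TC_d(k)$.
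\begin{enumerate}[(i)]
\item If $k\le n^{3/(2d-1)-\delta}$ and $C$ agrees with parity on a $2/3$ fraction of inputs, then $C$ has size at least $2^{cn^{\delta/20}}$.
\item If $k\le n^{3/(2d+1)-\delta}$ and $C$ has size at most $2^{cn^{\delta/15}}$, then its correlation with parity is at most $2^{-cn^{\delta/15}}$.
\end{enumerate}
\end{cor}

The constant $3/2$ in these exponents cannot be raised, even for unweighted gates.

\begin{thm}[Tightness]\label{thm:tight}
Fix $D\ge1$.
\begin{enumerate}[(i)]
\item For $0<\eta<1/2$, some polynomial-size $\AC_{D+1}(k)$ circuit with $k=O(n^{3/(2D)}\sqrt{\log(n/\eta)})$ agrees with parity on a $1-\eta$ fraction of inputs.
\item Every symmetric function is computed exactly by a polynomial-size $\AC_{D+5}(k)$ circuit with $k=O(n^{3/(2D)}\log^{3/2}n)$.
\end{enumerate}
\end{thm}

So the value of $k$ at which depth-$d$ circuits begin to approximate parity lies between $n^{3/(2d-1)}$ and $n^{3/(2d-2)}$, up to lower-order factors. The construction also has average sensitivity $\widetilde\Omega(k^{2(d-1)/3})$, against the upper bound $\widetilde O(k^{2d/3})$.

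Allender and Kouck\'y \cite{AK10} computed majority in $\AC(n^\eps)$ with depth $O(1/\eps)$, and Kumar asked how small this depth can be made. For polynomial size we determine it up to an additive constant.

\begin{cor}[The depth of majority]\label{cor:maj}
Fix $0<\eps<1$. Majority has polynomial-size $\AC(n^\eps)$ circuits of depth at most $\frac3{2\eps}+6$. For $d<\frac3{2\eps}-\frac12$ it requires $\TC_d(n^\eps)$ circuits of size $2^{n^{\Omega(1)}}$.
\end{cor}

Corollary~\ref{cor:parity} appears to be new even for threshold circuits of fan-in at most $k$, where it gives $k\ge n^{3/(2d-1)-o(1)}$. Such a circuit unfolds into a formula with $k^d$ leaves. The recent bound of $n^{1+26/(39d-40)-o(1)}$ leaves for threshold formulas, due to Zhou and Li \cite{ZL26}, therefore gives $k\ge n^{(1+O(1/d))/d}$. Kulikov and Podolskii \cite{KP17} study the fan-in needed to compute majority, but their circuits are monotone and their results are not comparable with ours.

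Our gain is in the gate set and in the range of $k$. Where \eqref{eq:kumar} is nontrivial it remains the sharper estimate, and for $\GC_d(k)$ it is tight. We lose a factor $O(\log(m/\eps))^{O(d)}$, so our correlation bounds have the form $2^{-n^{\Omega(1)}}$ with a small exponent.

\section{Overview of the Proof}

This section is informal and ignores logarithmic factors.

\subsection{The Switching Lemma}

Suppose the bottom gates are majorities of $K$ bits. A restriction that keeps a $1/K$ fraction of the variables turns each of them into a shallow decision tree. A switching lemma for $\Gk(k)$ records only this fact. But much more happens: each majority becomes \emph{constant}, except with probability about $1/\sqrt K$. A $k$-$\OR$ on the next layer should therefore behave like a threshold of only $K'=k/\sqrt K$ inputs. The fixed point of this recursion is $K=k^{2/3}$. Three difficulties stand between this calculation and a proof.

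First, after one round the bottom gates are thresholds of $K$ decision trees rather than of $K$ variables. Let $P$ be the sum being thresholded. We show that at most points of the cube, the numbers of neighbors where $P$ is smaller and where $P$ is larger differ by only about $\sqrt K$ (Lemma~\ref{lem:imbalance}). This replaces the anticoncentration of majority.

Second, the bottom gates are correlated. If they share their variables, they may all stay undecided together. We call a variable \emph{heavy} at an input if more than $r$ satisfied gates read it, and \emph{light} otherwise. Only about $k/r$ heavy variables survive the restriction, and a short decision tree can query them. The invariant we carry through the circuit is thus a threshold of a sum of trees, placed beneath one more tree.

Third, the next gate has unbounded fan-in, so we cannot add up the survival probabilities of its inputs. Lemma~\ref{lem:light} is the main step. It shows that with high probability, if at most $k$ bottom gates are satisfied, then the satisfied gates have total sensitivity about $k\sqrt K+rK$ in the light directions. After the restriction this becomes $k/\sqrt K+r$. Consequently the set of satisfied gates is close to a fixed set, and only its few deviations from that set need to be computed.

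\subsubsection{Comparison to Earlier Arguments}

The survival probability of a threshold gate, and the separate treatment of variables read by many gates, are central to \cite{IPS97,CSS18}. Those works rely on the circuit having few wires. Our way of handling unbounded fan-in is inspired by Kane's bound for intersections of halfspaces \cite{Kan14}; see \cite{QYZZ26} for related bounds on thresholds of halfspaces. We need a tail bound where those works bound an expectation, and our bottom gates are not unate.

The proof of Lemma~\ref{lem:imbalance} is an instance of Chatterjee's method of exchangeable pairs \cite{Cha07}. Sensitivity bounds for sparse quadratic threshold functions appear in \cite{KMW17}. We do not use the recent proof of the asymptotic Gotsman--Linial conjecture \cite{Ope26}. A degree bound alone would not suffice here, since an $\OR$ of quadratic threshold functions can compute parity.

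\subsection{Putting It All Together}

Take $b$ with $\ell\le b^2$ and $k\le b^3$. The invariant is a tree of depth $b$ whose leaves are thresholds of $b^2$ shallow trees. A restriction of rate $1/b^2$ restores this invariant one layer higher. For a $\Tk(b^3)$ gate we use $r=b^2$, which leaves $b$ heavy variables and $b^2$ deviations. For a $\Gk(b^2)$ gate we use $r=b$, which leaves $b$ of each, so the top tree can evaluate the whole gate.

\section{Preliminaries}

\subsection{Notation}

Unless stated otherwise, $x$ is uniform in $\bits^n$. We write $x^i$ for $x$ with bit $i$ flipped, and $x^{ij}=(x^i)^j$. The sensitivity of $f$ at $x$ is $s_f(x)=|\{i:f(x)\ne f(x^i)\}|$, and $\AS(f)=\E s_f(x)$. We put $\sgn(0)=0$ and $u_+=\max(u,0)$. A random set \emph{of rate $p$} contains each element independently with probability $p$. For a class $\mathcal C$, let $\dist(f,\mathcal C)=\min_{g\in\mathcal C}\Pr[f\ne g]$. Hidden constants are absolute, except in Theorem~\ref{thm:tight} and Corollary~\ref{cor:maj}.

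An integer $L\ge10$ controls all error probabilities. A quantity is \emph{negligible} if it is at most $(mnL)^{O(1)}2^{-\Omega(L)}$, where $m$ is the number of functions or the circuit size in question. ``With high probability'' (w.h.p.) means except with negligible probability. When $n\le m$, choosing $L=\lceil c\log(m/\eps)\rceil$ for a large constant $c$ makes a negligible quantity at most $\eps$.

\subsection{Probability}

We use two standard tail bounds for a sum $X$ of random variables $X_t\in[0,1]$. If $\E[X_t\mid X_1,\dots,X_{t-1}]\le\mu_t$ for constants with $\sum_t\mu_t\le\mu$, then $\E e^X\le e^{2\mu}$, and so
\begin{equation}\label{eq:upper}
\Pr[X\ge2\mu+L]\le e^{-L}.
\end{equation}
If the $X_t$ are independent and $\E X\ge\mu$, then
\begin{equation}\label{eq:lower}
\Pr[X\le\mu/2]\le e^{-\mu/8}.
\end{equation}

\subsection{Random Restrictions}

The restriction $\rho(\Lambda,x)$ leaves the variables in $\Lambda$ alive and fixes the others according to $x$. Its distribution is $R_p$ when $\Lambda$ has rate $p$ and is independent of $x$. Given $\rho$, the point $x$ is uniform on the subcube that $\rho$ defines, and we regard $f|_\rho$ as a function on this subcube. Applying $R_p$ and then $R_q$ gives $R_{pq}$. We write $\DT(f)$ for decision tree depth.

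\begin{lem}[H\aa stad \cite{Has86}; see {\cite[Section 4.4]{OD14}}]\label{lem:hastad}
If $f$ is a DNF of width at most $a$, then $\Pr_{\rho\sim R_p}[\DT(f|_\rho)\ge L]\le(5pa)^L$.
\end{lem}

\begin{cor}\label{cor:sens}
If $f$ is a DNF of width at most $a$, where $a\ge1$, then $\Pr[s_f(x)\ge20aL]\le2\cdot2^{-L}$.
\end{cor}

\begin{proof}
Let $\Lambda$ have rate $1/(10a)$. If $s_f(x)\ge20aL$, then by \eqref{eq:lower}, with probability at least $1/2$ the set $\Lambda$ contains $L$ coordinates that are sensitive at $x$. In that case $\DT(f|_{\rho(\Lambda,x)})\ge L$. Now apply Lemma~\ref{lem:hastad}.
\end{proof}

An $\OR$ of any number of Boolean decision trees of depth $a$ is a DNF of width $a$, so both statements apply to it.

\subsection{Models of Computation}

Circuits may use constants, repeated wires and wires that skip layers. Negations are free. The size of a circuit counts its input variables, gates and wires, so $n\le m$. Decision trees may have arbitrary leaf labels.

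\begin{defn}
Let $h\ge0$ and $K,w\ge1$ be integers. A function $P:\bits^n\to\mathbb R$ is an \emph{$(h,K,w)$-sum} if there is a decision tree of depth at most $h$ such that, on the subcube of each leaf, $P$ is a sum of $K$ real-valued decision trees of depth at most $w$. An \emph{$(h,K,w)$-threshold} is a function $\one[P>0]$, where $P$ is an $(h,K,w)$-sum that is never zero.
\end{defn}

These thresholds are closed under restriction and negation. An $(h,K,w)$-sum is computed by a decision tree of depth $h+Kw$. Adding $s$ such sums gives an $(sh,sK,w)$-sum. Literals and constants are $(0,1,1)$-thresholds, and a Boolean decision tree of depth $h$ is an $(h,1,1)$-threshold.

\subsection{Fourier Analysis}

For Boolean $f$, let $\widehat f$ be the Fourier transform of $(-1)^f$, and put $W^{\ge t}[f]=\sum_{|S|\ge t}\widehat f(S)^2$. The correlation of $f$ with parity is $|\widehat f([n])|$. We use the standard identities \cite{LMN93,OD14}
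\begin{equation}\label{eq:fourier}
\E_{\rho\sim R_p}\AS(f|_\rho)=p\,\AS(f),\qquad
\E_{\rho\sim R_p}W^{>L}[f|_\rho]=\sum_S\widehat f(S)^2\Pr[|S\cap\Lambda|>L].
\end{equation}

\begin{lem}[Aspnes, Beigel, Furst and Rudich \cite{ABFR94}]\label{lem:abfr}
The sign of a real polynomial of degree $L$ agrees with parity on at most a $1/2+O(L/\sqrt n)$ fraction of $\bits^n$.
\end{lem}

\section{The Simplification Theorem for $\GTC_d(\ell,k)$ Circuits}

\subsection{Sums of Decision Trees}

For $P:\bits^n\to\mathbb R$, define
\[ Z_P(x)=\sum_{i=1}^n\sgn\big(P(x)-P(x^i)\big). \]

\begin{lem}\label{lem:imbalance}
If $P$ is an $(h,K,w)$-sum, then $\Pr[Z_P(x)>h+t]\le\exp(-t^2/(8Kw^2))$ for all $t\ge0$. Moreover, every $(h,K,w)$-threshold has average sensitivity at most $h+2w\sqrt K$.
\end{lem}

\begin{proof}
First let $h=0$. Write $Z=Z_P$ and $\tau_i(x)=\sgn(P(x)-P(x^i))$. We claim that for every $x$,
\begin{equation}\label{eq:grad}
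\sum_j|Z(x)-Z(x^j)|\le\sum_{i,j}|\tau_i(x)-\tau_i(x^j)|\le8Kw^2.
\end{equation}
If $\tau_i(x)\ne\tau_i(x^j)$, then one of the $K$ trees $U$ has $U(x)-U(x^i)-U(x^j)+U(x^{ij})\ne0$. This tree must query $i$ or $j$ on $x$. If it queries $j$ on $x$, it must query $i$ on $x$ or on $x^j$, and the same holds with $i$ and $j$ exchanged. So each tree accounts for at most $4w^2$ ordered pairs. Each pair contributes at most $2$, which proves \eqref{eq:grad}.

We have $\tau_i(x^i)=-\tau_i(x)$ and $|e^u-e^v|\le|u-v|(e^u+e^v)/2$. Hence for $\theta\ge0$,
\begin{align*}
\E[Ze^{\theta Z}]&=\frac12\sum_i\E\left[\tau_i(x)\big(e^{\theta Z(x)}-e^{\theta Z(x^i)}\big)\right]\\
&\le\frac\theta2\,\E\Big[e^{\theta Z(x)}\sum_i|Z(x)-Z(x^i)|\Big]\le4Kw^2\theta\,\E e^{\theta Z}.
\end{align*}
Integrating gives $\ln\E e^{\theta Z}\le2Kw^2\theta^2$, and Markov's inequality gives the tail bound. In the same way, $\E Z^2=\frac12\sum_i\E[\tau_i(x)(Z(x)-Z(x^i))]\le4Kw^2$.

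For general $h$, condition on a leaf of the top tree. The fixed coordinates contribute at most $h$ to $|Z_P|$, and the case $h=0$ applies to the others. This gives the tail bound, and also $\E|Z_P|\le h+2w\sqrt K$.

Finally let $g=\one[P>0]$. In $\E[(2g-1)Z_P]$, the two endpoints of an edge cancel if $g$ is constant on that edge, and otherwise each contributes $1$. Thus $\AS(g)=\E[(2g-1)Z_P]\le\E|Z_P|$.
\end{proof}

\subsection{Sensitivity in the Light Directions}

From here through Theorem~\ref{thm:switch}, fix $(h,K,w)$-thresholds $g_j=\one[P_j>0]$ for $j\in[m]$. Fix a number $\sigma\ge h+w\sqrt K$ and an integer $a\ge h+Kw$. Let $T_j$ be a decision tree of depth at most $a$ that computes the real-valued function $P_j$. Define
\[
J(x)=\{j:g_j(x)=1\},\qquad
r_i(x)=|\{j\in J(x):T_j\text{ queries }i\text{ on }x\}|,\qquad
u_i(x)=|J(x)\setminus J(x^i)|.
\]
Every $j\in J(x)\setminus J(x^i)$ queries $i$ on $x$, so $u_i(x)\le r_i(x)$.

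\begin{lem}\label{lem:light}
Let $1\le r\le k$ be integers. W.h.p.\ over $x$, either $|J(x)|>k$ or
\[ \sum_{i:\,r_i(x)\le r}u_i(x)=O\big(L^2(k\sigma+ra)\big). \]
\end{lem}

\begin{proof}
Let $A,D\subseteq[m]$ be independent random sets of rates $1/(2r)$ and $1/(2k)$. Define the following Boolean functions.
\begin{itemize}
\item $F(x)=1$ iff $J(x)\cap D\ne\emptyset$.
\item $F_i(x)=1$ iff some $j\in A$ has $g_j(x)=1$ and $g_j(x^i)=0$.
\item $F_i'(x)=1$ iff some $j\in A$ has $g_j(x)=g_j(x^i)=1$ and $T_j$ queries $i$ on $x$.
\end{itemize}
Each is an $\OR$ of decision trees of depth at most $2a$. Put
\[ N_i=\neg F\wedge F_i\wedge\neg F_i',\qquad N=\sum_iN_i,\qquad M=18L^2k\sigma/r+240L^2a. \]
We will prove that
\begin{equation}\label{eq:claim}
\Pr_{x,A,D}[N(x)\ge2M]\text{ is negligible.}
\end{equation}

This implies the lemma, as follows. By Markov's inequality, w.h.p.\ $x$ satisfies $\Pr_{A,D}[N(x)\ge2M]\le1/n$. Since $N\le n$, such an $x$ has $\E_{A,D}N(x)\le2M+1$. Suppose also that $|J(x)|\le k$, so that $F(x)=0$ with probability at least $1/2$. Let $r_i(x)\le r$. With probability at least $u_i(x)/(4r)$, the set $A$ contains exactly one of the indices counted by $r_i(x)$, and that index lies in $J(x)\setminus J(x^i)$. Then $F_i(x)=1$ and $F_i'(x)=0$. So $\E_{A,D}N_i(x)\ge u_i(x)/(8r)$, and the sum in the lemma is at most $8r(2M+1)$.

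\medskip\noindent\emph{Step 1: typical inputs.}
For $I\subseteq[m]$ let $P_I=\sum_{j\in I}P_j$. Call $x$ \emph{typical} for $(A,D)$ if the following hold.
\begin{enumerate}[(a)]
\item All of the functions $F,F_i,F_i'$ have sensitivity at most $40aL$ at $x$.
\item $Z_{P_I}(x)\le3L\sigma|I|$ for every $I\subseteq[m]$.
\item If $F(x)=0$, then $|J(x)\cap A|\le3kL/r$.
\end{enumerate}
All three hold w.h.p.\ over $(x,A,D)$. Corollary~\ref{cor:sens} gives (a). For (b), if $|I|=s\ge1$ then $P_I$ is an $(sh,sK,w)$-sum. Lemma~\ref{lem:imbalance} with $t=sw\sqrt{8KL}$ bounds the failure probability for $I$ by $e^{-sL}$, and there are at most $m^s$ such sets. For (c), if $|J(x)|>2kL$ then $F(x)=0$ has probability at most $e^{-L}$. Otherwise $|J(x)\cap A|$ has mean at most $kL/r$, and \eqref{eq:upper} applies.

\medskip\noindent\emph{Step 2: an inequality on each edge.}
Fix $A$ and $D$. Write $I(x)=J(x)\cap A$, and define
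\[
V(x,i)=\sgn\sum_{j\in I(x)}\big(P_j(x)-P_j(x^i)\big),\qquad Y(x)=\sum_iV(x,i)=Z_{P_{I(x)}}(x).
\]
We claim that
\begin{equation}\label{eq:edge}
V(x,i)+V(x^i,i)\ge N_i(x).
\end{equation}
Let $\alpha$ and $\beta$ be the sums whose signs are $V(x,i)$ and $V(x^i,i)$. An index in $I(x)\cap I(x^i)$ contributes opposite amounts to $\alpha$ and $\beta$. An index in $I(x)\setminus I(x^i)$ has $P_j(x)>0>P_j(x^i)$, so it contributes a positive amount to $\alpha$. Likewise, an index in $I(x^i)\setminus I(x)$ contributes a positive amount to $\beta$. Hence $\alpha+\beta\ge0$, and so $\sgn\,\alpha+\sgn\,\beta\ge0$.

Now suppose $N_i(x)=1$. Since $F_i'(x)=0$, no index in $I(x)\cap I(x^i)$ queries $i$, and these indices contribute zero. Since $F_i(x)=1$, the set $I(x)\setminus I(x^i)$ is nonempty. So $\alpha>0$ and $\beta\ge0$. This proves \eqref{eq:edge}.

Multiply \eqref{eq:edge} by any function $\phi(x)\ge0$, sum over $i$, and take expectations. In the term containing $V(x^i,i)$, replacing $\phi(x)$ by $\phi(x^i)$ costs at most $|\phi(x)-\phi(x^i)|$. Since $x^i$ is uniform, we obtain
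\begin{equation}\label{eq:test}
\E[\phi N]\le2\,\E[\phi Y]+2\,\E\sum_i\big(\phi(x)-\phi(x^i)\big)_+.
\end{equation}

\medskip\noindent\emph{Step 3: the choice of $\phi$.}
Take $\phi=\min(1,N/(2M))^L$. Let $x$ be typical with $\phi(x)>0$. Then $F(x)=0$, so (b) and (c) give $Y(x)\le9L^2k\sigma/r$. By (a), every $N_i$ has sensitivity at most $120aL$ at $x$. Therefore
\[ \sum_{i'}\big(N(x)-N(x^{i'})\big)_+\le\sum_{i:\,N_i(x)=1}s_{N_i}(x)\le120aL\,N(x). \]
For every $y$ we have
\[ \frac{\phi(y)}{\phi(x)}\ge\min\Big(1,\frac{N(y)}{N(x)}\Big)^L\ge1-L\,\frac{(N(x)-N(y))_+}{N(x)}. \]
It follows that $\sum_i(\phi(x)-\phi(x^i))_+\le120aL^2\phi(x)$.

So a typical $x$ contributes at most $M\phi(x)$ to the right side of \eqref{eq:test}; this is also true when $\phi(x)=0$. Any other $x$ contributes at most $4n$. Thus
\[ \E[\phi\cdot(N-M)]\le4n\Pr[x\text{ is not typical}]. \]
The integrand is at least $M$ when $N\ge2M$. It is nonnegative when $M\le N<2M$, and it is at least $-M2^{-L}$ when $N<M$. Since $M\ge1$,
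\[ \Pr_x[N(x)\ge2M]\le2^{-L}+4n\Pr_x[x\text{ is not typical}]. \]
Averaging over $A$ and $D$ proves \eqref{eq:claim}.
\end{proof}

\subsection{The Switching Lemma}

We need two more tools. The first combines H\aa stad's lemma with standard random group testing.

\begin{lem}[Listing]\label{lem:list}
Let $e_1,\dots,e_m$ be Boolean decision trees of depth at most $a'$, let $a',s\ge1$ be integers, and let $\rho=\rho(\Lambda,x)\sim R_{1/(10a')}$. From $\rho$ and independent coins one can choose a decision tree $U$ on the live variables, of depth at most $4sL^2$, such that w.h.p.
\[ U(x)=\begin{cases}E(x):=\{j:e_j(x)=1\}&\text{if }|E(x)|\le s,\\ \bot&\text{otherwise.}\end{cases} \]
\end{lem}

\begin{proof}
We may assume $s\le m$. Choose $4sL$ independent sets $S\subseteq[m]$ of rate $1/(2s)$, and for each form the test $\bigvee_{j\in S}e_j$. By Lemma~\ref{lem:hastad}, w.h.p.\ every test has decision tree depth at most $L$ under $\rho$. If this fails, let $U$ be constant. Otherwise $U$ evaluates all the tests and forms the set $\widehat E$ of indices that lie in no test of value $0$. It outputs $\widehat E$ if $|\widehat E|\le s$, and $\bot$ otherwise.

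We always have $\widehat E\supseteq E(x)$, so the output is correct when $|E(x)|>s$. When $|E(x)|\le s$, each test eliminates a given $j\notin E(x)$ with probability at least $1/(4s)$. Then $\widehat E=E(x)$ except with probability $me^{-L}$.
\end{proof}

The second tool passes from single bit flips to whole subcubes.

\begin{lem}\label{lem:walk}
Let $H$ be a subcube, let $K_0\ge1$, and let $\delta$ be the fraction of $z\in H$ for which $\sum_{i\text{ free in }H}u_i(z)>K_0$. For independent uniform $x,y\in H$,
\[ \Pr\big[|J(x)\triangle J(y)|>6LK_0\big]\le2\big(nL\delta+(n+1)e^{-L}\big). \]
\end{lem}

\begin{proof}
Let $H$ have $n'\ge1$ free coordinates. Start at a uniform $z_0\in H$ and take $n'L$ steps, each of which resamples a uniformly chosen free coordinate. Every $z_t$ is uniform in $H$. Except with probability $ne^{-L}$ every free coordinate is chosen, and conditioned on this the last point is uniform and independent of $z_0$.

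Call $z$ bad if it is counted by $\delta$. The walk meets a bad point before its last step with probability at most $nL\delta$. Let $X_t=|J(z_{t-1})\setminus J(z_t)|/K_0$, or $X_t=0$ if $z_{t-1}$ is bad. Then $X_t\in[0,1]$, and its conditional mean is at most $1/n'$. By \eqref{eq:upper}, $\sum_tX_t\le3L$ except with probability $e^{-L}$.

Since $|J(z_0)\setminus J(z_{n'L})|\le\sum_t|J(z_{t-1})\setminus J(z_t)|$, we get
\[ \Pr[|J(x)\setminus J(y)|>3LK_0]\le nL\delta+(n+1)e^{-L}. \]
The same bound holds with $x$ and $y$ exchanged.
\end{proof}

\begin{thm}[Switching lemma]\label{thm:switch}
Let $g_1,\dots,g_m$ be $(h,K,w)$-thresholds, with $\sigma$ and $a$ as above. Let $L\le r\le k$ be integers, let $G\in\Gk(k)$, and put $f=G(g_1,\dots,g_m)$ and $p=1/(100aL)$. There are integers
\[ h'=O(L^3k/r),\qquad K'=O\big(L^3(k\sigma/a+r)\big),\qquad w'=8L^3 \]
such that $\E_{\rho\sim R_p}\dist(f|_\rho,\mathcal C)$ is negligible in each of the following cases.
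\begin{enumerate}[(i)]
\item $\mathcal C$ is the class of decision trees of depth $h'+K'w'$.
\item $G\in\Tk(k)$, and $\mathcal C$ is the class of $(h',K',w')$-thresholds.
\end{enumerate}
\end{thm}

\begin{proof}
After negating some of the $g_j$, we may assume that $G$ takes the value $\gamma$ on all inputs with at least $k$ ones. Let $\Lambda_1$ and $\Lambda_2$ be independent sets of rates $1/(10a)$ and $1/(10L)$. Put $\rho_1=\rho(\Lambda_1,x)$ and $\rho=\rho(\Lambda_1\cap\Lambda_2,x)$, so that $\rho\sim R_p$. We construct $\widetilde f\in\mathcal C$ from $\Lambda_1$, $\Lambda_2$, the bits fixed by $\rho$, and independent coins, so that $\widetilde f(x)=f(x)$ w.h.p. This suffices, because given these data $x$ is uniform on the subcube of $\rho$.

\medskip\noindent\emph{Step 1: querying the heavy variables.}
Choose $A\subseteq[m]$ of rate $L/r$, and let $s=\lceil3kL/r\rceil\le4kL/r$. Define a decision tree $T$ on the variables of $\Lambda_1$. It first runs the tree that Lemma~\ref{lem:list} provides for $(g_j)_{j\in A}$, $s$ and $\rho_1$. If the answer is $\bot$, it stops at a leaf that we call \emph{full}. Otherwise it runs $T_j|_{\rho_1}$ for each listed $j$, cutting each run off after $L$ queries, and stops at an \emph{open} leaf. The depth of $T$ is at most $h':=4sL^2+sL$.

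The following statements hold w.h.p.
\begin{enumerate}[(a)]
\item \emph{The listing tree is correct on $x$, and no run is cut off.} The first part is Lemma~\ref{lem:list}. For the second, the expected number of variables of $\Lambda_1$ that $T_j$ queries on $x$ is at most $1/10$, so \eqref{eq:upper} applies.
\item \emph{If $x$ reaches a full leaf, then $f(x)=\gamma$.} Indeed, if $|J(x)|<k$ then w.h.p.\ $|J(x)\cap A|\le s$ by \eqref{eq:upper}.
\item \emph{If $x$ reaches an open leaf, then $|J(x)|\le8k$.} Indeed, if $|J(x)|>8k$ then w.h.p.\ $|J(x)\cap A|>4kL/r$ by \eqref{eq:lower}.
\item \emph{If $x$ reaches an open leaf, then $T$ queries every $i\in\Lambda_1$ with $r_i(x)>r$.} Indeed, $A$ misses all the indices counted by $r_i(x)$ with probability at most $(1-L/r)^r\le e^{-L}$.
\item \emph{If $|J(x)|\le8k$, then $\sum_{i\in\Lambda_1:\,r_i(x)\le r}u_i(x)\le K_0$, for an integer $K_0=O(L^2(k\sigma/a+r))$.} To see this, apply Lemma~\ref{lem:light} with $8k$ in place of $k$. Then fix $x$, and apply \eqref{eq:upper} to the independent variables $\one[i\in\Lambda_1]\,u_i(x)/r\in[0,1]$, for those $i$ with $r_i(x)\le r$.
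\end{enumerate}
For a leaf $\lambda$, let $H_\lambda$ be the subcube defined by $\rho_1$ and the path to $\lambda$. By (c), (d) and (e), w.h.p.\ the leaf $\lambda$ reached by $x$ is full or satisfies
\begin{equation}\label{eq:leaf}
\sum_{i\text{ free in }H_\lambda}u_i(x)\le K_0.
\end{equation}

\medskip\noindent\emph{Step 2: a reference point for each leaf.}
For every open leaf $\lambda$, choose a uniform point $y_\lambda\in H_\lambda$ using fresh coins. Given $\rho_1$, $T$ and the leaf $\lambda$ that it reaches, $x$ is uniform in $H_\lambda$. Apply Lemma~\ref{lem:walk} to $H_\lambda$ and average over $\rho_1$, $T$ and $\lambda$. By \eqref{eq:leaf}, the average of $\delta\cdot\one[\lambda\text{ is open}]$ is negligible. So w.h.p.\ the leaf $\lambda$ is full or
\[ |J(x)\triangle J(y_\lambda)|\le K':=6LK_0. \]

Call the members of $J(x)\triangle J(y_\lambda)$ \emph{deviations}. Assign each $j\in[m]$ independently to one of $K'$ buckets, uniformly at random. When there are at most $K'$ deviations, the expected number of others in the bucket of a given deviation is at most $1$. By \eqref{eq:upper} and a union bound, w.h.p.\ no bucket contains more than $2L$ deviations.

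\medskip\noindent\emph{Step 3: listing the deviations.}
By Lemma~\ref{lem:hastad}, w.h.p.\ every $g_j|_{\rho_1}$ has decision tree depth at most $L$. If this fails, put $\widetilde f=0$. Otherwise, consider an open leaf $\lambda$ and a nonempty bucket $B$. Apply Lemma~\ref{lem:list} inside $H_\lambda$ to the functions
\[ g_j\oplus g_j(y_\lambda),\qquad j\in B, \]
with $a'=L$, $s=2L$, and the restriction that keeps the free variables in $\Lambda_2$ alive. This gives a tree $U_{\lambda,B}$ of depth at most $w'=8L^3$.

Condition on $\rho_1$, on the coins of Steps 1 and 2, and on the leaf $\lambda$ reached by $x$. Then $x$ is uniform in $H_\lambda$ and $\Lambda_2$ is independent of $x$, as Lemma~\ref{lem:list} requires. There are at most $m$ nonempty buckets. So w.h.p., if this leaf is open, each $U_{\lambda,B}(x)$ is exactly the set of deviations in $B$. We need no guarantee at the other leaves.

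Now define $\widetilde f$ on the subcube of $\rho$. It first runs $T|_\rho$. At a full leaf it outputs $\gamma$. At an open leaf $\lambda$ it runs all the trees $U_{\lambda,B}$, reading $\bot$ as the empty set. It forms $v\in\bits^m$ by flipping the listed coordinates of $(g_j(y_\lambda))_{j\in[m]}$, and outputs $G(v)$. By the statements above, $\widetilde f(x)=f(x)$ w.h.p. The procedure makes at most $h'+K'w'$ queries, which proves (i).

For (ii), write $G(v)=\one[\sum_jc_jv_j-\theta>0]$, where the affine form is never zero on $\bits^m$. At an open leaf, $\sum_{j\in B}c_jv_j$ is determined by the output of $U_{\lambda,B}$, so it is a real-valued decision tree of depth $w'$. Absorbing $\theta$ into one of these trees makes the affine form a sum of $K'$ trees. At a full leaf we use the constant $2\gamma-1$. Hence $\widetilde f$ is an $(h',K',w')$-threshold.
\end{proof}

\subsection{Circuits of Depth $d$}

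\begin{thm}[Simplification theorem]\label{thm:simplify}
Let $d\ge1$, let $C\in\GTC_d(\ell,k)$ have size $m$, and put $\kappa=\ell+k^{2/3}$. There are rates $p_d$ and $q_d$, depending only on $d$, $\kappa$ and $L$, with
\[ 1/p_d\le\kappa^{d-1/2}O(L)^{9d-7},\qquad 1/q_d\le\kappa^{d+1/2}O(L)^{9d+1}, \]
such that the following hold.
\begin{enumerate}[(i)]
\item For $\rho\sim R_{p_d}$, the expected distance from $C|_\rho$ to the functions of average sensitivity $O(\sqrt\kappa L^7)$ is negligible.
\item For $\rho\sim R_{q_d}$, the expected distance from $C|_\rho$ to the decision trees of depth $L$ is negligible.
\end{enumerate}
\end{thm}

\begin{proof}
Let $b=\lceil L\sqrt\kappa\rceil$, so that $b\ge L$, $b^2\ge\ell$ and $b^3\ge k$. Call a function \emph{simple} if it is a $(cbL^6,\,cb^2L^3,\,8L^3)$-threshold, where the integer constant $c$ is chosen below. For simple functions we may take
\[ \sigma=9cbL^6,\qquad a=9cb^2L^6. \]
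For literals and constants we may take $\sigma=1$ and $a=b$. In both cases $\sigma/a=1/b$.

Consider one gate whose inputs are all simple, or are all literals and constants. If the gate is in $\Gk(\ell)\subseteq\Gk(b^2)$, apply Theorem~\ref{thm:switch}(i) with $(b^2,b)$ in place of $(k,r)$. Then $h'$ and $K'$ are $O(bL^3)$, and we get a decision tree of depth $O(bL^6)$. If the gate is in $\Tk(k)\subseteq\Tk(b^3)$, apply Theorem~\ref{thm:switch}(ii) with $(b^3,b^2)$. We get an $(O(bL^3),O(b^2L^3),8L^3)$-threshold. These hidden constants depend on $\sigma$ and $a$ only through $\sigma/a$, so they do not depend on $c$. We can therefore choose $c$ so that the result is simple in both cases.

The height of a gate is the length of the longest path to it from an input. We process the heights $1,\dots,d$ in order. At height $1$ apply a restriction of rate $1/(100bL)$. At each later height apply a fresh restriction of rate $1/(900cb^2L^7)$. After each restriction, replace every gate of the current height by a closest simple function. Here the gate is evaluated on the simple functions that have already replaced its inputs, and these stay simple under restriction.

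Couple all the restrictions through one uniform point $x$. Before each stage, $x$ is uniform on the current subcube, and the earlier replacements depend only on the restrictions so far. So each replacement changes the value at $x$ with negligible probability. There are at most $m$ replacements. Hence $C|_\rho$ has negligible expected distance to the simple functions for $\rho\sim R_{p_d}$, where
\[ 1/p_d=100bL\,(900cb^2L^7)^{d-1}\le\kappa^{d-1/2}O(L)^{9d-7}. \]

By Lemma~\ref{lem:imbalance}, a simple function has average sensitivity $O(bL^6)=O(\sqrt\kappa L^7)$, which proves (i). A simple function is also a decision tree of depth $a=9cb^2L^6=O(\kappa L^8)$. One more restriction of rate $1/(10a)$ and Lemma~\ref{lem:hastad} prove (ii), with $q_d=p_d/(10a)$.
\end{proof}

\section{Applications of the Simplification Theorem}

\subsection{Average Sensitivity and Fourier Tails}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
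Choose $L=O(\log m)$ so that the expected distance in Theorem~\ref{thm:simplify}(i) is at most $1/n$. Functions at distance $\delta$ have average sensitivities within $2n\delta$ of each other. By \eqref{eq:fourier},
\[ p_d\,\AS(C)\le O(\sqrt\kappa L^7)+2, \]
and so $\AS(C)\le\kappa^dO(L)^{9d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We use the argument of Linial, Mansour and Nisan \cite{LMN93}. Choose $L=O(\log(m/\eps))$ so that the expected distance in Theorem~\ref{thm:simplify}(ii) is at most $\eps^2/8$. A decision tree of depth $L$ has no Fourier weight above degree $L$. By Parseval's identity, a function at distance $\delta$ from such a tree has weight at most $4\delta$ there. Hence $\E_\rho W^{>L}[C|_\rho]\le\eps^2/2$.

If $|S|\ge2L/q_d$, then $\Pr[|S\cap\Lambda|>L]\ge1/2$ by \eqref{eq:lower}. So \eqref{eq:fourier} gives $W^{\ge2L/q_d}[C]\le\eps^2$. Finally, $2L/q_d\le\kappa^{d+1/2}O(L)^{9d+2}$, and $9d+2\le10d$ for $d\ge2$.
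\end{proof}

\subsection{Lower Bounds Against Parity}

An output threshold gate can be handled by a degree argument, as it is for $\AC$ circuits with a threshold gate on top \cite{ABFR94,GS10}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $q=q_{d-1}$ and $\rho\sim R_q$. Apply Theorem~\ref{thm:simplify}(ii) to each of the at most $m$ circuits that feed the output gate. For a suitable $L=O(\log m)$, replacing all of them by decision trees of depth $L$ changes $C|_\rho$ on an expected fraction of at most $0.01$ of its inputs. The result is the sign of a polynomial of degree at most $L$.

Suppose $qn\ge c_1L^2$ for a large constant $c_1$. By \eqref{eq:lower}, at least $c_1L^2/2$ variables are alive with probability at least $0.99$. In that case, Lemma~\ref{lem:abfr} shows that this sign agrees with the restricted parity on at most a $0.51$ fraction of inputs. Then $C$ agrees with parity on at most a $0.53$ fraction, a contradiction. Thus $n<c_1L^2/q\le\kappa^{d-1/2}O(L)^{9d-6}$.
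\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parity}]
Take $\ell=1$, so that $\kappa\le2k^{2/3}$. In case (i), Theorem~\ref{thm:main}(iii) gives $(c_0\log m)^{10d}\ge2^{-d}n^{\delta(2d-1)/3}$, and $(2d-1)/(30d)\ge1/20$.

In case (ii), we have $n/\kappa^{d+1/2}\ge2^{-d-1}n^{\delta(2d+1)/3}$, and $(2d+1)/(30d)\ge1/15$. So for a small enough constant $c$, Theorem~\ref{thm:main}(ii) applies with $\eps=2^{-cn^{\delta/15}}$.
\end{proof}

\subsection{The Depth of Majority}

\begin{proof}[Proof of Corollary~\ref{cor:maj}]
The upper bound is Theorem~\ref{thm:tight}(ii) with $D=\lfloor3/(2\eps)\rfloor+1$.

For the lower bound, suppose majority on $n$ bits has a $\TC_d(n^\eps)$ circuit of size $m$. Let $n'=\lfloor n/2\rfloor$. By fixing inputs we obtain each function $\one[|x|\ge t]$ on $n'$ bits, for $1\le t\le n'$. Parity equals $\sum_t(-1)^{t+1}\one[|x|\ge t]$. It therefore has a circuit of depth $d+1$ and size $O(nm)$ with an LTF at the output. Theorem~\ref{thm:main}(iii) gives
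\[ n'\le(2n^{2\eps/3})^{d+1/2}\,O(\log m)^{10(d+1)}. \]
If $d<\frac3{2\eps}-\frac12$, then $\frac{2\eps}3(d+\frac12)<1$, and so $\log m\ge n^{\Omega(1)}$.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Theorem~\ref{thm:switch} is approximate and treats one gate at a time. A multi-switching version might give correlation $2^{-n/(\kappa^{d+O(1)}\log^{O(d)}m)}$, which is the shape of \eqref{eq:kumar}. Does this bound hold?
\item What is the exact exponent for approximating parity at a fixed depth $d$? We have placed it between $3/(2d-1)$ and $3/(2d-2)$.
\item By Theorem~\ref{thm:tight}, no symmetric function is hard for $\AC_d(n^{c/d})$ when $c>3/2$ and $d$ is large. Is some other explicit function hard in this range?
\item Can our argument be adapted to gates of widely varying fan-in? In particular, does parity need $n^{3/2-o(1)}$ leaves in threshold formulas of every constant depth?
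\end{itemize}

\appendix
\section{Deferred Proofs}

\subsection{Tightness of the Exponent}

The construction combines known ideas. The tree of telescoping sums comes from \cite{SRK91,PS94}. Keeping only the thresholds near the mean is done at depth two in \cite{KW16,KP17}. The error reduction follows \cite{AB84}.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Fix a modulus $q\ge2$ and a residue $c$. We first build a random circuit of depth $D+1$ which, on each fixed $x$, computes $\one[|x|\equiv c\pmod q]$ with probability at least $1-\eta$.

Let $b=\lceil n^{1/D}\rceil$. Take a tree with $n$ leaves, all at depth $D$, in which every internal node has between $1$ and $b$ children. Choose $z\in\mathbb Z_q^n$ uniformly, and label leaf $i$ with $\pi_i=(x_i+z_i)\bmod q$. For an internal node $v$, let $S_v$ be the sum of the labels of its children, and give $v$ the label $\pi_v=S_v\bmod q$.

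For fixed $x$, the labels of the children of $v$ are independent and uniform in $\{0,\dots,q-1\}$. By Hoeffding's inequality there are integers $\alpha_v$, independent of $x$ and $z$, and an integer $\Delta$ with
\[ q\le\Delta\le qb,\qquad \Delta=O\big(q\sqrt{b\log(n/\eta)}\big), \]
such that, with probability at least $1-\eta$, every $S_v$ lies in $[\alpha_v,\alpha_v+\Delta]$. On this event, every function $\psi$ satisfies
\begin{equation}\label{eq:telescope}
\psi(S_v)=\psi(\alpha_v)+\sum_{t=\alpha_v+1}^{\alpha_v+\Delta}\big(\psi(t)-\psi(t-1)\big)\,\one[S_v\ge t].
\end{equation}

For $\psi(S)=S\bmod q$, the coefficients in this sum are integers whose absolute values add up to $O(\Delta)$. Use the identity $-y=\neg y-1$ and repeat wires. Then $\pi_v$ is an integer constant plus a sum of $O(\Delta)$ of the predicates $\one[S_v\ge t]$ and their negations. Similarly, once $z$ is fixed, the label of a leaf is a constant plus at most $q$ copies of a literal.

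It follows that each predicate $\one[S_v\ge t]$ is an unweighted threshold of $O(b\Delta)$ wires from the level below. It is thus a constant or a $k'$-$\OR$ with $k'=O(b\Delta)$. At the root, apply \eqref{eq:telescope} with $\psi(S)=\one[S\equiv c+\sum_iz_i\pmod q]$. One more gate then gives the output. The circuit has depth $D+1$ and size polynomial in $n$ and $q$, and
\[ k=O\big(q\,b^{3/2}\sqrt{\log(n/\eta)}\big). \]
Taking $q=2$ and fixing the best $z$ proves (i).

For (ii), let $\eta=1/(4n)$, and take an $\OR$ of $n$ $\AND$s, each over $n$ independent copies of the random circuit. If the correct value on $x$ is $0$, the error probability is at most $n(4n)^{-n}\le4^{-n}$. If it is $1$, each $\AND$ fails with probability at most $1/4$, so the error probability is again at most $4^{-n}$. A union bound over the $2^n$ inputs gives an exact circuit of depth $D+3$ for $\one[|x|\equiv c\pmod q]$.

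Finally, choose primes $q=O(\log n)$ whose product exceeds $n$. By the Chinese remainder theorem, $|x|=s$ if and only if $|x|\equiv s\pmod q$ for each of these primes. So every symmetric function is an $\OR$ of $\AND$s of the circuits just built. The depth is $D+5$, the size is polynomial, and $k=O(b^{3/2}\log^{3/2}n)$.
\end{proof}

\end{document}
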